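\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\UU{\mathbb{U}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\ii{\mathrm{i}}
\def\e{\varepsilon}
\def\pz{\partial_z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A dichotomy theorem]{A dichotomy theorem for monodromy and Stokes matrices depending upon a parameter.}
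\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M15, 12H05, 34M40, 34M60, 34B30}

\begin{abstract}
We consider linear differential systems of arbitrary rank whose coefficients are algebraic in the variable and rational in a parameter. We prove that an entry of a monodromy matrix, as a function of the parameter, is either differentially transcendental or a solution of a \emph{linear} differential equation, over the field of functions of smaller growth. The same holds for values of solutions, for Stokes matrices at nondegenerate poles, and for single-valued polynomials in all these quantities. No assumption is made on the turning points. For generic linear pencils, the dichotomy holds over the rational functions. As an application, the Hill discriminant of a real trigonometric or elliptic potential satisfies an algebraic differential equation if and only if the potential has finitely many gaps.
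\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a linear differential system
\begin{equation}\label{sys}
\pz Y=A(z,t)Y,
\end{equation}
where $A$ is an $m\times m$ matrix with entries algebraic in $z$ and rational in a parameter $t$. Its monodromy and Stokes matrices are analytic functions of $t$. Many classical functions arise in this way, among them Hill's discriminant, the characteristic determinants of boundary value problems, and the traces of the holonomy of projective structures. We ask which differential equations in $t$ such functions can satisfy. Recall that $f$ is \emph{differentially algebraic} over a field if $f,f',f'',\dots$ are algebraically dependent over it, and \emph{differentially transcendental} otherwise.

Dreyfus \cite{Dr} has shown that the monodromy, the Stokes matrices and the exponential torus generate a dense subgroup of the parameterized Galois group of Cassidy and Singer \cite{CS}. In that theory all meromorphic functions of $t$ count as constants, so the group says nothing directly about the transcendence of its own generators. That question goes back to Sibuya \cite{Sib}, who raised it for a Stokes multiplier of $y''=(z^3+t)y$. It is taken up in \cite[\S 3.2]{Dr}, but only for linear differential equations. Our main result is that, in every rank, the nonlinear question reduces to the linear one.

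To state it, fix a rational number $\rho>0$ such that $A=O(t^\rho)$ as $t\to\infty$, possibly after a change of unknown. For instance $\rho=1$ for a system linear in $t$, and $\rho=1/m$ for an eigenvalue problem $Ly=ty$ of order $m$. The monodromy then grows at most like $\exp(C|t|^\rho)$. Let $\cO$ be the ring of functions $a(t)$, holomorphic for large $|t|$, such that $\log^+|a(t)|=o(|t|^\rho)$. Its fraction field $K$ is the field of \emph{small functions}; it contains $\C(t)$.

By a \emph{connection matrix} we mean a matrix which relates, by analytic continuation, two solutions normalized at an ordinary point or in a sector at a nondegenerate pole (see \S\ref{sec23}). Monodromy matrices and the Stokes matrices at such poles are examples.

\medskip\noindent\textbf{Dichotomy theorem (see Theorem \ref{main} below).}
\textit{Let $f$ be a polynomial over $\cO$ in the entries of connection matrices of \eqref{sys}, and assume that $f$ is single-valued for large $|t|$. Then either $f$ is differentially transcendental over $K$, or $f$ satisfies a linear differential equation over $K$.}

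\medskip
The assumption on $f$ is automatic when no pole is involved. For generic systems linear in $t$, small functions are not needed.

\medskip\noindent\textbf{Theorem (see Theorem \ref{pencil} below).}
\textit{Let $A=t\Phi(z)+A_0(z)$. Assume that the turning points are simple, and that all the differences of eigenvalues of $\Phi\,dz$ have a pole at each pole of the system. Then a polynomial in the entries of the monodromy matrices, based at a point which is not a turning point, is either differentially transcendental over $\C(t)$ or satisfies a linear differential equation over $\C(t)$.}

\medskip
This is a special property of monodromy. The Weierstrass function $\sigma$, for example, is entire of finite order and differentially algebraic, but satisfies no linear equation over $\C(t)$. For Hill's equation we determine which alternative occurs.

\medskip\noindent\textbf{Theorem (see Theorem \ref{hill} below).}
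\textit{Let $u$ be a real analytic periodic function such that $u$ and $u'$ are algebraically dependent, for instance a trigonometric polynomial or an elliptic function. The discriminant of $y''=(t+u)y$ is differentially algebraic over $\C(t)$ if and only if $u$ is a finite-gap potential.}

\medskip
In particular, the discriminant of Mathieu's equation satisfies no algebraic differential equation.

The closest earlier statement we know is the theorem of Adamczewski, Dreyfus and Hardouin \cite{ADH}, a dichotomy for solutions of linear difference equations which extends H\"older's theorem on the Gamma function. Small functions were brought into H\"older's theorem by Bank and Kaufman \cite{BK}. In our situation there is no functional equation in $t$, and its role is played by the behaviour at $t=\infty$.

\medskip
The plan is as follows. Put $k=t^\rho$. In the first section we prove what is needed to continue the Borel transform in $k$ of a monodromy entry, with finitely many singularities at each depth. Simpson obtained such continuations for systems linear in $t$, with a diagonal leading term in \cite{S1} and a generic one in \cite{S2}. The idea of moving the cycles of iterated integrals is his, and our control of the Jacobians is inspired by Sauzin \cite{Sa}. We use a flow on a space of paths, which allows arbitrary turning points.

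In the second section we deduce that, in each direction, a connection matrix has an expansion $\sum f_\omega e^{\omega k}$ compatible with products and derivatives. For second order equations, such expansions belong to the exact WKB method of Voros and \'Ecalle; see \cite{Vo,DDP,IN}.

In the third section we prove the dichotomy. If $f$ is differentially algebraic, its expansions are finite sums. Each direction then has an exponential torus, as in the density theorem of Ramis, and the orbits of these tori cover the variety of solutions of the equation of $f$. Along them, all the derivatives of $f$ have bounded degree. An argument taken from the boundedness of Fano varieties \cite{Na,Ca,KMM} shows that these derivatives span a space of finite dimension.

The fourth section contains the applications, and the appendix proves a complement needed only for Theorem \ref{pencil}. We do not know whether $K$ can be replaced by $\C(t)$ for the monodromy of every system polynomial in $t$.

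\section{Integral representations of transport matrices.}

In \S\ref{sec11} we put the system in a convenient form. In \S\ref{sec12} we construct a vector field on a space of paths, and in \S\ref{sec13} we use it to deform iterated integrals.

\subsection{Reduction of the system.}\label{sec11}

Let $F$ be a finite extension of $\C(z)$, with compact Riemann surface $\overline X$, and let $A\in \mathrm M_m(F(t))$. A point $p\in\overline X$ is \emph{ordinary} if, for some $N$, the form $t^{-N}A\,dz$ is holomorphic near $(p,1/t=0)$. Along a path $\gamma$ of ordinary points, the \emph{transport matrix} $M_\gamma(t)$ sends the initial value of a solution to its final value. It is holomorphic for large $|t|$.

We allow changes of unknown which are algebraic in $z$ and rational in a root of $t$. Adjoining a root of $t$ is harmless: a linear relation over $K(t^{1/N})$ between single-valued functions splits, under the roots of unity, into relations over $K$. So we may suppose that $\rho$ is an integer. Put $k=t^\rho$.

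After enlarging $F$, the coefficient of $k$ in $A$ may be made triangular. Replace $t$ by $t^m$ and conjugate by $\mathrm{Diag}(1,t,\dots,t^{m-1})$ or its inverse. The system becomes
\begin{equation}\label{red}
\pz Y=\big(k\Lambda(z)+B(z,t)\big)Y,\qquad \Lambda=\mathrm{Diag}(\lambda_1,\dots,\lambda_m),\qquad B=o(k).
\end{equation}
Choose a nonempty finite set $S\subset\C$ and let $X\subset\overline X$ be the preimage of $\C\setminus S$. We take $S$ so large that:
\begin{itemize}
\item $X\to\C\setminus S$ is unramified, and the change of unknown is regular and invertible on $X$;
\item the $\lambda_i$ are holomorphic on $X$, and each $\lambda_i-\lambda_j$ is identically zero or has no zero;
\item on each compact subset of $X$, $B$ is holomorphic for large $|t|$ and $B/k\to0$ uniformly.
\end{itemize}

It suffices to study transport matrices of systems \eqref{red} along paths in $X$. Indeed, let $p\notin X$ be an ordinary point of the original system, and $u\in F$ a local coordinate at $p$. A fundamental solution satisfies $2\pi\ii\,Y(p)=\oint Y\,du/u$. This integral is read on a transport matrix of the system obtained by adding an unknown $W$ with $dW=t^{-N}Y\,du/u$, which has the form \eqref{red} for large $N$. The dual system gives $Y(p)^{-1}$ in the same way.

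\subsection{Labelled paths.}\label{sec12}

We measure lengths on $X$ with the complete metric $\varrho|dz|$, where $\varrho=\sum_{s\in S}|z-s|^{-1}$. Near a puncture with local coordinate $u$, it is comparable to $|du/u|$. A \emph{label} is an index $i$; two indices with $\lambda_i\equiv\lambda_j$ count as the same label. Put
$$d_{ij}=|\lambda_i-\lambda_j|/\varrho .$$
The functions $\varrho$ and $d_{ij}$ vary by a bounded factor along paths of length at most $1$.

Fix small disjoint closed discs $D_p$ around the punctures $p$. Write $i\sim_pj$ if $(\lambda_i-\lambda_j)dz$ is holomorphic at $p$. In that case
\begin{equation}\label{top}
\Big|\int_z^p(\lambda_i-\lambda_j)dz\Big|\le C\,d_{ij}(z)\qquad(z\in D_p).
\end{equation}
For distinct labels, $d_{ij}$ is bounded below outside the discs $D_p$ with $i\sim_pj$.

Take one copy of $X$ for each label, and glue the copies $i$ and $j$ along $D_p\setminus\{p\}$ whenever $i\sim_pj$. The resulting space $\Sigma$ has the homotopy type of a finite complex. By the Mayer--Vietoris sequence, each class in $H^1(\Sigma,\R)$ is represented by a family $\eta=(\eta_i)$ of smooth closed forms on $X$, which are constant multiples of $d\arg u$ on each $D_p$ and agree on glued discs. Fix finitely many such families representing a basis. They satisfy, with Euclidean norms in the coordinate $z$,
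\begin{equation}\label{adm}
|\eta_i-\eta_j|+\varrho^{-1}|\nabla(\eta_i-\eta_j)|\le C|\lambda_i-\lambda_j|.
\end{equation}
The family $(\lambda_i\,dz)$ also satisfies \eqref{adm}, because the $\lambda_i-\lambda_j$ are algebraic.

\begin{defi}
A \emph{labelled path} $(z,\nu)$ is an absolutely continuous path $z:[0,1]\to X$ together with a step function $\nu$ from $[0,1]$ to the labels. We put
$$G_\eta(z,\nu)=\int_0^1\eta_{\nu(s)}(z'(s))\,ds,\qquad G(z,\nu)=\int_0^1\lambda_{\nu(s)}(z(s))\,z'(s)\,ds .$$
It is \emph{critical} if every change of label, from $i$ to $j$ say, takes place at a point $x$ of a disc $D_p$ with $i\sim_pj$. Its \emph{action} is then $G+\sum\int_x^p(\lambda_i-\lambda_j)dz$, the sum being over the changes of label.
\end{defi}

A critical path is a path in $\Sigma$. Choose smooth functions $\varphi_i$ on $X$ such that $\varphi_i-\varphi_j=\int_p^z(\lambda_i-\lambda_j)dz$ on $D_p$ when $i\sim_pj$. The forms $\lambda_idz-d\varphi_i$ glue to a closed form on $\Sigma$, and the action is its integral plus boundary values of the $\varphi_i$. Hence the action depends only on the end points, their labels, and the numbers $G_\eta$. For given ends, the latter range over a translate of a lattice. In particular, \emph{critical paths with given ends and bounded $G_\eta$ have finitely many actions.}

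Let $0<\ell\le1$, and let $\sigma(s)$ be the length of $z|_{[0,s]}$. On pairs $s<s'$, consider the measure
$$d\Pi=\max\big(\ell-\sigma(s')+\sigma(s),0\big)\,d\sigma(s)\,d\sigma(s').$$
Let $e(s,s')=0$ if $\nu(s)=\nu(s')$. Otherwise let $e(s,s')$ be the complex number of modulus $1/\varrho(z(s))$ whose product with $(\lambda_{\nu(s)}-\lambda_{\nu(s')})(z(s))$ is positive. Define
$$\cD=\iint d_{\nu(s)\nu(s')}(z(s))\,d\Pi,\qquad V(r)=\iint_{s<r<s'}e(s,s')\,d\Pi .$$
Thus $\cD$ measures how much the labels are mixed. We regard $V$ as a variation of the path in the coordinate $z$, with $\nu$ fixed. It vanishes at both ends.

\begin{lem}\label{var}
If $\ell$ is small enough, then
$$|dG(V)-\cD|\le\cD/2,\qquad |dG_\eta(V)|\le C\cD,\qquad |V|\le C/\varrho,\qquad |V'|\le C|z'|,$$
where $C$ is independent of $\ell$ and of $(z,\nu)$.
\end{lem}

\begin{proof}
Let $s_j$ be the jumps of $\nu$. Since the $\eta_i$ are closed,
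$$dG_\eta(V)=\sum_j\big(\eta_{\nu(s_j-)}-\eta_{\nu(s_j+)}\big)(V(s_j)).$$
The contribution of a pair $(s,s')$ is the same sum over $s<s_j<s'$, with the constant vector $e=e(s,s')$ in place of $V$. With $\beta_i=\eta_i-\eta_{\nu(s')}$, it telescopes to
$$\beta_{\nu(s)}\big|_{z(s)}(e)+\int_s^{s'}\Big(\frac d{dr}\,\beta_i\big|_{z(r)}(e)\Big)_{i=\nu(r)}dr .$$
By \eqref{adm}, the first term is $O(d_{\nu(s)\nu(s')}(z(s)))$. For the family $(\lambda_idz)$ it equals $d_{\nu(s)\nu(s')}(z(s))$. The second term is at most $C\int_s^{s'}d_{\nu(r)\nu(s')}(z(r))\,d\sigma(r)$. Integrate this against $d\Pi$, first in $s$. As the weight of $(s,s')$ is at most that of $(r,s')$, the result is at most $C\ell\cD$. This proves the first two estimates.

The third is clear, and the fourth follows by differentiating $V$ with respect to $r$.
\end{proof}

\begin{lem}\label{near}
There is a constant $C_\ell$ with the following property. If $z$ has length at least $\ell$ and $\cD\le1/C_\ell$, there is a critical labelling $\nu^*$ of $z$ whose action is within $C_\ell\cD$ of $G(z,\nu)$, and such that $|G_\eta(z,\nu^*)-G_\eta(z,\nu)|\le1$.
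\end{lem}

\begin{proof}
Cut the path into consecutive arcs $I_q$ of length between $\ell/8$ and $\ell/4$. Let $x_q$ be the point common to $I_q$ and $I_{q+1}$. On $I_q$, let $\nu^*$ be a label $i_q$ which occupies at least a fraction $1/m$ of the length. Restricting the integral $\cD$ to pairs in $I_q\cup I_{q+1}$ gives
$$\sum_q\int_{I_q}d_{\nu(s)\,i_q}\,d\sigma+\sum_qd_{i_qi_{q+1}}(x_q)\le C'_\ell\,\cD .$$
If $\cD$ is small, the bound on the second sum shows that $\nu^*$ is critical. By \eqref{adm}, the first sum controls the changes of $G$ and $G_\eta$. By \eqref{top}, the second controls the difference between $G(z,\nu^*)$ and the action.
\end{proof}

\subsection{Deformation of the iterated integrals.}\label{sec13}

Let $\gamma$ be a smooth path in $X$ of length $|\gamma|$, and put $C_\gamma=\int_\gamma\max_i|\lambda_i|\,|dz|$. For $T>0$, let $\Omega_T$ be the finite set of actions of the critical paths which have the same ends as $\gamma$ and satisfy $|G_\eta|\le C_0(T+|\gamma|+1)$. Here $C_0$ is a large constant independent of $\gamma$.

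\begin{propo}\label{flow}
Let $f$ be an entry of the transport matrix of \eqref{red} along $\gamma$. Let $\chi:\C\to\C$ be a Lipschitz vector field with $|\chi|\le1$, which vanishes near $\Omega_T$. Then, for large $|t|$,
$$f=\int e^{k\zeta}\,d\mu_t(\zeta),$$
where $\mu_t$ is a complex measure, holomorphic in $t$, of total variation at most $e^{o(|k|)}$. It is carried by the image of the disc $|\zeta|\le C_\gamma$ under the flow of $\chi$ at time $T$.
\end{propo}

\begin{proof}
We may suppose that $\gamma$ is not a contractible loop. Take $\ell$ as in Lemma \ref{var}, and smaller than the length of every path homotopic to $\gamma$. We proceed in three steps.

(1) \emph{The flow.} Let $\delta>0$ be small and write $g=dG(V)$. For each labelling $\nu$, solve
\begin{equation}\label{ode}
\frac{\partial z}{\partial\theta}=\chi(G)\,\frac{\overline g}{\max(|g|,\delta)^2}\,V(z,\nu),\qquad z|_{\theta=0}=\gamma,
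\end{equation}
in the space $W^{1,1}$ of absolutely continuous paths. The right side is locally Lipschitz. By Lemma \ref{var}, each point of the path moves with bounded speed in a complete metric, and $|z'|$ grows at most exponentially. So the solution $z_\theta(\,\cdot\,;\nu)$ exists for $0\le\theta\le T$. It stays in a compact set and $|z_\theta'|$ stays bounded, uniformly in $\nu$.

The same lemma gives $|\partial_\theta G_\eta|\le2C$, whatever $\delta$ is. If $|g|\le\delta$, then $\cD\le2\delta$, and by Lemma \ref{near} the number $G$ is within $2C_\ell\delta$ of $\Omega_T$. For $\delta$ small this forces $\chi(G)=0$. Hence in all cases
\begin{equation}\label{G}
\partial_\theta G=\chi(G).
\end{equation}

(2) \emph{Dependence on the labelling.} Measure the distance between two labellings by the Lebesgue measure of the set where they differ. On paths satisfying the bounds of (1), the right side of \eqref{ode} is locally Lipschitz in $(z,\nu)$, with a constant independent of the number of jumps.

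Indeed, $V'(r)$ is the product of $\varrho|z'(r)|$ and a difference of two integrals of bounded functions against $d\sigma$. These integrals are Lipschitz in $(z,\nu)$, uniformly in $r$, except at those $r$ whose label is changed, where they remain bounded. Thus $V'$ is Lipschitz with values in $L^1$. So are the numbers $G$ and $g=\int(\lambda_\nu V'+\lambda_\nu'z'V)\,ds$. By Gronwall's lemma, $\nu\mapsto z_\theta(\,\cdot\,;\nu)\in W^{1,1}$ is locally Lipschitz, again with a constant independent of the number of jumps.

(3) \emph{The iterated integrals.} Successive approximations express $f$ as a sum, over $n\ge0$ and over indices $i_0,\dots,i_n$ with $i_0,i_n$ prescribed, of the integrals
\begin{equation}\label{dys}
\int\exp\Big(k\sum_{j=0}^n\int_{z_j}^{z_{j+1}}\lambda_{i_j}dz\Big)\prod_{j=1}^nB_{i_ji_{j-1}}(z_j,t)\;dz_1\wedge\dots\wedge dz_n .
\end{equation}
Here the $z_j$ lie in the universal cover of $X$, the points $z_0,z_{n+1}$ are the ends of $\gamma$, and the chain is $z_j=\gamma(s_j)$ with $0\le s_1\le\dots\le s_n\le1$. Put $s_0=0$ and $s_{n+1}=1$.

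For $s=(s_j)$, let $\nu_s$ be equal to $i_j$ on $(s_j,s_{j+1})$. Deform the chain into $z_j=z_\theta(s_j;\nu_s)$. This homotopy is Lipschitz, and keeps the face $s_j=s_{j+1}$ in the hypersurface $z_j=z_{j+1}$. The form in \eqref{dys} is closed and vanishes on complex hypersurfaces. By Stokes' formula, the integral does not change.

At time $T$, the exponential in \eqref{dys} is $e^{kG}$ with $G=G(z_T,\nu_s)$. By \eqref{G}, this number lies in the required set. By (2), moving one $s_l$ by $h$ moves the vector $(z_j-z_{j-1})_j$ by at most $C_1|h|$ in the $\ell^1$ norm, with $C_1$ independent of $n$. Hadamard's inequality gives $|\det(\partial z_j/\partial s_l)|\le C_1^n$.

Let $\mu_t$ be the sum of the images under $G$ of the densities $\det(\partial z_j/\partial s_l)\prod B\,ds$. Its total variation is at most $\sum_n(mC_1\|B\|)^n/n!=e^{o(|k|)}$, the norm being taken on the compact set of (1).
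\end{proof}

\section{Exponential expansions.}

In \S\ref{sec21} we define the ring of coefficients of the expansions, and in \S\ref{sec22} the expansions themselves. In \S\ref{sec23} we show that connection matrices have such expansions. From now on, a prime denotes $d/dk$. Sectors lie on the Riemann surface of $\log k$, and functions are only required to be defined for large $|k|$.

\subsection{Pure functions.}\label{sec21}

For $\phi\in\R$, put
$$S_\phi=\{|\arg k-\phi|<\pi/4\},\qquad H_\phi=\{|\arg k-\phi|<\pi/2\}.$$
For $g$ holomorphic in $S_\phi$, let $\tau(g)$ be the infimum of the $a$ such that $g=O(e^{a|k|})$ in every closed subsector. We have
$$\tau(g_1+g_2)\le\max(\tau(g_1),\tau(g_2)),\qquad\tau(g_1g_2)\le\tau(g_1)+\tau(g_2),\qquad\tau(g')\le\tau(g).$$
Let $\cA_\phi$ be the differential ring where $\tau<\infty$, and $\widehat\cA_\phi$ its separated completion for $\tau$. An \emph{approximant} of $g\in\widehat\cA_\phi$ is a function $\tilde g\in\cA_\phi$ with $\tau(g-\tilde g)<0$. A function has \emph{minimal type} in a sector if it is $O(e^{\e|k|})$ in every closed subsector, for every $\e>0$.

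We use two classical tools. The first is the indicator $h(\theta)=\limsup r^{-1}\log|g(re^{\ii\theta})|$ of a function of exponential type in a sector \cite[Chapter I]{Le}. Either $h\equiv-\infty$, or $h$ is continuous and $|k|h(\arg k)$ is subharmonic. On $S_\phi$ we have $\tau(g)=\sup h$.

The second is the compactness of subharmonic functions \cite[Theorems 3.2.12 and 3.2.13]{Ho}. Let $\cU$ be an ultrafilter on $\R_+$ tending to infinity. For $g\in\cA_\phi$, the limit
$$v_g(w)=\lim_{\cU}\,r^{-1}\log|g(rw)|$$
is either identically $-\infty$, or subharmonic. In the second case the functions and their gradients converge in $L^1_{\rm loc}$. The limit of their suprema on a compact set is at most the supremum of $v_g$. We have $v_{g_1g_2}=v_{g_1}+v_{g_2}$ and $v_{g_1+g_2}\le\max(v_{g_1},v_{g_2})$. If $g$ has minimal type, the maximum principle shows that $v_g\equiv0$ or $v_g<0$ everywhere.

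\begin{defi}
Let $R>0$. A function $g\in\cA_\phi$ is \emph{$R$-pure} if, for every $\psi>\phi$ close enough to $\phi$, there is a function $g_\psi$ of minimal type in $H_\psi$ with $\tau(g-g_\psi)\le-R$. An element $g\in\widehat\cA_\phi$ is \emph{pure} if, for every $R$, there is an $R$-pure function $g_R$ with $\tau(g-g_R)\le-R$.
\end{defi}

The $R$-pure functions form a differential ring. So do the pure elements, and we write $\cP_\phi$ for this ring. It contains $\cO$. The next lemma is a variant of the relative Watson lemma of Malgrange and Ramis \cite{MR}.

\begin{lem}\label{watson}
If $g$ is $R$-pure, then either $v_g\equiv0$ for every $\cU$, or $\tau(g)\le-R$.
\end{lem}

\begin{proof}
Choose $\phi<\psi_1<\psi_2$ close to $\phi$, and write $g_j=g_{\psi_j}$. Let $W\subset H_{\psi_1}\cup H_{\psi_2}$ be a closed sector of opening $\alpha>\pi$. Suppose that $v_g<0$ for some $\cU$. Put $I_r=[r,2r]e^{\ii\phi}$. For every small $\delta>0$, the estimate
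\begin{equation}\label{star}
|g_1|\le e^{-\delta r}\quad\text{on }I_r
\end{equation}
holds for an unbounded set of $r$. We first show that it holds for all large $r$.

Fix a large number $b$. Correct $g_1$ and $g_2$ by the Cauchy integral of $g_1-g_2$ over $[r/(2b^3),8r]e^{\ii\phi}$. We obtain a function $\Gamma$ holomorphic in $W\cap\{r/b^3\le|k|\le4r\}$. For large $r$, it is within $e^{-Rr/(3b^3)}$ of $g_1$ on one side of the ray $\arg k=\phi$, and of $g_2$ on the other. Take $\delta<R/(3b^3)$ and assume \eqref{star}. Then $|\Gamma|\le2e^{-\delta r}$ on $I_r$, and $\log|\Gamma|\le o(r)$ everywhere.

For $r/b^2\le s\le r/b$, the harmonic measure of $I_r$ seen from $I_s$ is at least $c(s/r)^{\pi/\alpha}$, with $c>0$ independent of $b$. Since $\alpha>\pi$, this exceeds $3s/r$ if $b$ is large. The two constants theorem gives $\log|\Gamma|\le-2\delta s$ on $I_s$. So \eqref{star} holds for all these $s$. Iterating downwards from arbitrarily large $r$ proves the claim.

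The indicator $h_1$ of $g_1$ is therefore negative at $\phi$, hence everywhere by the maximum principle. Suppose that $h_1(\theta)>-R$ for a direction $\theta$ of $S_\phi$. Then $h_1$ coincides near $\theta$ with the indicator $h_2$ of $g_2$. Gluing them at $\theta$ gives a function $h\le0$ with $h''+h\ge0$ on an interval of length greater than $\pi$. Such a function satisfies $h(x)+h(x+\pi)\ge0$. It vanishes somewhere, hence everywhere, which is a contradiction. Thus $\tau(g_1)\le-R$.
\end{proof}

It follows that \emph{the approximants of a nonzero pure element satisfy $v\equiv0$ for every $\cU$.}

Fix $\phi$ and $\cU$. In the ring of functions of minimal type in $|\arg k-\phi|<\pi/8$, those with $v_g<0$ form a prime ideal. By Cauchy's estimates it is differential. Let $\LL$ be the fraction field of the quotient. For $|\psi-\phi|<\pi/8$, taking approximants embeds $\cP_\psi$ in $\LL$. In particular $\cP_\phi$ is a domain.

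\begin{lem}\label{noexp}
If $\omega\in\C^*$, the equation $y'=\omega y$ has no nonzero solution in $\LL$.
\end{lem}

\begin{proof}
Let $y=a/b$ be a solution, with $v_a\equiv v_b\equiv0$. The function $a'b-ab'-\omega ab$ has $v<0$. So $(a'/a-b'/b)(rw)$ tends to $\omega$ in measure along $\cU$. But $(a'/a)(rw)=2\partial_w\big(r^{-1}\log|a(rw)|\big)$ tends to $0$ in $L^1_{\rm loc}$, and the same holds for $b$.
\end{proof}

We call a pure element \emph{Gevrey} if its approximants have an asymptotic expansion in $\C((1/t))$, in the Gevrey sense of order one with respect to $k$. Such elements form a differential ring. A function with zero Gevrey expansion is exponentially small. Hence a nonzero Gevrey element has a nonzero asymptotic expansion.

\subsection{Expandable functions.}\label{sec22}

An \emph{expansion} of $f\in\cA_\phi$ is an equality
$$f=\sum_{\omega\in\C}f_\omega e^{\omega k}\quad\text{in }\widehat\cA_\phi,\qquad f_\omega\in\cP_\phi,$$
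whose support $\{\omega\mid f_\omega\ne0\}$ is a locally finite subset of a half-strip $\{|\zeta|\le C\}-e^{-\ii\phi}\R_+$. Every series of this kind converges in $\widehat\cA_\phi$. For every $\cU$, we have
\begin{equation}\label{max}
v_f(w)=\max\{\re(\omega w)\mid f_\omega\neq0\}\qquad(w\in S_\phi).
\end{equation}
Indeed, near almost every $w$ a single exponent gives the maximum, and the approximants of its coefficient have $v\equiv0$.

In particular, the expansion of $f$ is unique. Regarded as a formal series, it is denoted by $\Xi_\phi(f)$. The map $\Xi_\phi$ respects sums, products and derivatives.

\begin{defi}
A function $f$ is \emph{expandable in the direction $\phi$} if:
\begin{enumerate}
\item it has an expansion in each direction $\psi$ of some interval $[\phi,\phi+\e)$, with the same $C$;
\item for each $R$, and for $\psi>\phi$ close enough to $\phi$, the coefficients of $\Xi_\psi(f)$ and $\Xi_\phi(f)$ with $|\omega|\le R$ have the same images in $\LL$.
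\end{enumerate}
It is \emph{expandable} if this holds for every $\phi$.
\end{defi}

Expandable functions form a differential $\cO$-algebra.

\subsection{Expansions of connection matrices.}\label{sec23}

\begin{propo}\label{exp}
The entries of the transport matrices of \eqref{red} along paths $\gamma$ in $X$ are expandable, with $C=C_\gamma$.
\end{propo}

\begin{proof}
Let $f$ be such an entry. After a rotation we may take $\phi=0$. The Borel transform
$$\hat f(\zeta)=\int_{k_0}^{\infty}e^{-k\zeta}f\,dk$$
depends on $k_0$ only through an entire function. Rotating the ray of integration continues it to the complement of the half-strip $\{|\zeta|\le C\}-\R_+$. We recover $f$ as $\frac1{2\pi\ii}\int e^{k\zeta}\hat f\,d\zeta$, along a contour around the half-strip.

Fix $R$, and let $T$ be large in terms of $R$ and $C$. Let $|\psi|<\pi/4$ and $\re\zeta\ge-R$. Suppose that the half-line $\zeta+e^{-\ii\psi}\R_+$ avoids $\Omega_T$. We claim that $\hat f$ continues along it, from infinity to $\zeta$.

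Apply Proposition \ref{flow} to the product of $-e^{-\ii\psi}$ and a cut-off function equal to $1$ near the half-line and to $0$ near $\Omega_T$. We get a measure whose compact carrier misses the half-line. Split it into finitely many pieces, carried by small discs which also miss the half-line. The Borel transform of each piece continues along every path avoiding its disc, by rotation of the ray of integration. This proves the claim. We write $\hat f_\psi(\zeta)$ for the value obtained.

For small $\psi>0$, the slits $\omega-e^{-\ii\psi}\R_+$ with $\omega\in\Omega_T$ are disjoint. The function $\hat f_\psi$ is holomorphic outside them, and is locally independent of $\psi$. So it continues analytically across each open slit from either side. Put
$$g_{\omega,\psi,R}=\frac1{2\pi\ii}\int e^{k(\zeta-\omega)}\hat f_\psi(\zeta)\,d\zeta ,$$
along the loop which starts on the slit at $\re\zeta=-R$, turns around $\omega$, and comes back. The loop may be made arbitrarily thin, so this function has minimal type in $H_\psi$. It vanishes unless $\hat f_\psi$ is singular at $\omega$, and in that case $\omega\in\{|\zeta|\le C\}-e^{-\ii\psi}\R_+$.

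Let $R'\ge R$, and let $\psi,\psi'>0$ be small enough in terms of $R$ and $R'$ respectively. By Cauchy's theorem, the differences
$$f-\sum_\omega g_{\omega,\psi,R}\,e^{\omega k}\qquad\text{and}\qquad(g_{\omega,\psi,R}-g_{\omega,\psi',R'})\,e^{\omega k}$$
are integrals of $e^{k\zeta}$ times branches of $\hat f$, along paths in $\{\re\zeta\le-R,\ |\im\zeta|\le C+2\}$. They therefore satisfy $\tau\le C+2-R/2$. Hence the $g_{\omega,\psi,R}$ converge to pure elements $f_\omega$ as $R\to\infty$, and $f=\sum f_\omega e^{\omega k}$. The exponents with $\re\omega>-R$ belong to $\Omega_T$, so the support is locally finite.

Finally, for small $\psi>0$, the same construction in the direction $\psi$ gives coefficients which differ from the $g_{\omega,\psi,R}$ by exponentially small functions. This is condition (2).
\end{proof}

We now include Stokes matrices. A point is a \emph{nondegenerate pole} if, after ramification and a change of unknown as in \S\ref{sec11}, the system reads
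$$u^{r+1}\partial_uY=k\,\tilde A(u,1/t)\,Y,\qquad r\ge1,$$
where $\tilde A$ is holomorphic at $(0,0)$ and $\tilde A(0,0)$ has distinct eigenvalues. For example, the substitution $z=t^{1/3}x$ makes infinity a nondegenerate pole of Sibuya's equation, with $\rho=5/6$.

Diagonalizing $\tilde A$ gives $\partial_uZ=(ku^{-r-1}D+E)Z$, with $D$ diagonal and $D,E$ holomorphic in $(u,1/t)$. Let $q(u,1/t)$ be the termwise primitive of $u^{-r-1}D$. Let $d\in\R$ be such that no difference of two eigenvalues of $e^{\ii d}D(0,0)$ is real. There is a unique solution
\begin{equation}\label{can}
Z=(I+O(u))\,e^{kq}\qquad\text{for }|\arg(ku^{-r})-d|<\pi/2+\e,
\end{equation}
and the estimate is uniform for large $|t|$. This is the classical construction of sectorial solutions \cite[Chapter IV]{Wa}. One solves the integral equation for each entry along half-lines, in the variable $ku^{-r}$, on which the exponential kernel is bounded. The integral of $|E\,du|$ along such a half-line is $O(u)$, independently of $t$.

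\begin{defi}
A \emph{canonical solution} is a fundamental solution equal to $I$ at an ordinary point, or one given by \eqref{can} at a nondegenerate pole. A \emph{connection matrix} is a matrix $Y_2^{-1}Y_1$, where $Y_1$ and $Y_2$ are analytic continuations of canonical solutions.
\end{defi}

\begin{coro}\label{conn}
The entries of connection matrices are expandable.
\end{coro}

\begin{proof}
Ordinary points are covered by Proposition \ref{exp} and \S\ref{sec11}. At a pole, given $\phi$, choose a small $u_0$ with $\phi-r\arg u_0=d$. By \eqref{can}, the matrix $Z(u_0,t)e^{-kq(u_0,0)}$ and its inverse have minimal type for $|\arg k-\phi|<\pi/2+\e$. Their entries are thus pure in all directions near $\phi$. A connection matrix is a product of such matrices, of diagonal exponentials, of matrices over $\cO$, and of a transport matrix.
\end{proof}

\section{The dichotomy theorem.}

Throughout this section, $(\cO_0,K_0)$ is either $(\cO,K)$ or $(\C[t,t^{-1}],\C(t))$. We fix a function $f$ which is single-valued for large $|t|$, expandable, and differentially algebraic over $K_0$. The field $\cF=K_0(f,f',f'',\dots)$ is then finitely generated over $K_0$.

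Let $\cO_0\{f\}$ be the differential ring generated by $f$. A nonzero single-valued function of exponential type in $k$ has a finite indicator. So $\Xi_\phi$ is injective on $\cO_0\{f\}$, and extends to $\cF$.

In \S\ref{sec31} we show that the expansions of $f$ are finite. In \S\ref{sec32} we construct a linear equation for $f$, and in \S\ref{sec33} we show that its coefficients are small.

\subsection{Finiteness of the expansions.}\label{sec31}

\begin{propo}\label{fin}
For every $\phi$, the series $\Xi_\phi(f)$ is a finite sum.
\end{propo}

\begin{proof}
Take $\phi=0$. We work in the differential field of series $\sum u_\omega e^{\omega k}$ over $\LL$ which have finitely many terms in each half-plane $\re\omega\ge-R$. Exponents are ordered by their real part, and then by their imaginary part. By Lemma \ref{noexp}, the constants of this field lie in $\LL$.

Let $P(f)=0$ be an equation over $\cO_0$ of least order $n$, and of least degree in $f^{(n)}$. Then $(\partial P/\partial y^{(n)})(f)\ne0$. Put $y=\Xi_0(f)$ and $d_\psi=\Xi_\psi(f)-y$. Both $y$ and $y+d_\psi$ are zeros of $P$. Taylor's formula gives
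$$Ld_\psi=\text{terms of degree at least $2$ in $d_\psi$ and its derivatives},\qquad L=\sum_j\frac{\partial P}{\partial y^{(j)}}(y)\,\partial_k^j\ne0.$$
Write $L=e^{\mu k}(L_0+\text{smaller terms})$ with $0\ne L_0\in\LL[\partial_k]$.

Suppose that $d_\psi\ne0$ for arbitrarily small $\psi>0$, and let $ue^{\omega k}$ be its leading term. Since $f$ is expandable, $\re\omega\to-\infty$ as $\psi\to0$. The nonlinear terms then become smaller than $e^{(\mu+\omega)k}$, so $L_0(ue^{\omega k})=0$. This gives solutions of $L_0$ with infinitely many different exponents. They are linearly independent over the constants, which is impossible.

So $d_\psi=0$ for small $\psi>0$. The support of $y$ lies in two half-strips which are not parallel. It is bounded, hence finite.
\end{proof}

Let $\cQ_\phi\subset\cP_\phi$ be the differential ring generated by $\cO_0$ and the coefficients of $\Xi_\phi(f)$, and let $\cL_\phi$ be its fraction field. Let $\xi$ be the tuple of the $e^{\omega k}$, where $\omega$ runs over a $\Z$-basis of the group generated by the support. We have an embedding $\Xi_\phi:\cF\to\cL_\phi(\xi)$. It sends all the derivatives of $f$ to Laurent polynomials with support in one finite set. Put
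$$\cF_0=\{c\in\cF\mid\Xi_\phi(c)\in\cL_\phi\text{ for all }\phi\}.$$
This is a differential field, and it is algebraically closed in $\cF$.

\subsection{Construction of a linear equation.}\label{sec32}

\begin{propo}\label{lin}
The function $f$ satisfies a linear differential equation over $\cF_0$.
\end{propo}

\begin{proof}
Let $U$ be the $K_0$-span of the derivatives of $f$. We show that $U$ spans a finite-dimensional space over $\cF_0$. The derivation $d/dk$ plays no further role. So in this proof we replace each $\cL_\phi$ by a subfield, finitely generated over $K_0$, such that $E_\phi=\cL_\phi(\xi)$ still contains $\Xi_\phi(\cF)$.

Let $\UU$ be an algebraically closed field of infinite transcendence degree over $K_0$. A \emph{point} is a $K_0$-embedding $x:\cF\to\UU$. Two points are \emph{adjacent} if they have the form $\iota\circ\Xi_\phi$ and $\iota'\circ\Xi_\phi$, where the embeddings $\iota,\iota':E_\phi\to\UU$ agree on $\cL_\phi$. They are \emph{connected} if they are joined by a finite chain of adjacent points. Connected points agree on $\cF_0$.

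(1) \emph{If $x$ and $y$ are connected, then $y(U)$ spans a finite-dimensional space over $x(\cF)$.}

Let $O_n(x)$ be the $\UU$-span of the maps $u\mapsto x(Du)$ on $U$, where $D$ is a $K_0$-linear differential operator on $\cF$ of order at most $n$. It has finite dimension. If $x=\iota\circ\Xi_\phi$, the maps $u\mapsto\iota(D\,\Xi_\phi(u))$, with $D$ an operator on $E_\phi$ of order at most $n$, span the same space. To see this, complete a transcendence basis of $\cF$ to one of $E_\phi$.

Write $\Xi_\phi(u)=\sum u_\alpha\xi^\alpha$, where $\alpha$ runs over a fixed set with $N$ elements. By interpolation in the operators $\xi_i\partial/\partial\xi_i$, each map $u\mapsto u_\alpha$ is given by an operator on $E_\phi$ of order at most $N$. Now let $x'=\iota'\circ\Xi_\phi$ be adjacent to $x$. The space $O_n(x')$ lies in the span of the maps
$$u\mapsto\iota'(Du_\alpha)=\iota(Du_\alpha),$$
where $D$ is an operator on $\cL_\phi$ of order at most $n$. Hence $O_n(x')\subset O_{n+N}(x)$.

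Along a chain we get $O_0(y)\subset O_n(x)$ for some $n$. Thus $y(u)=\sum_jc_j\,x(D_ju)$ for finitely many $c_j\in\UU$ independent of $u$. This proves (1).

(2) The ring $\cF\otimes_{K_0}\cF$ has finite Krull dimension. So we may choose connected points $x,y$ for which the prime ideal $\ker(x\otimes y)$ is minimal. Let $\overline{x(\cF)}$ be the algebraic closure of $x(\cF)$ in $\UU$. By (1), there are $u_1,\dots,u_r\in U$ such that the $y(u_i)$ form a basis of the span of $y(U)$ over this field. For $u\in U$, write
\begin{equation}\label{rel}
y(u)=\sum_i\alpha_i\,y(u_i),\qquad\alpha_i\in\overline{x(\cF)}.
\end{equation}

Fix $\phi$, and regard $\cF$ as a subfield of $E_\phi$. Extend $x$ in an arbitrary way to $\overline\cF$. Extend it further to an embedding $\iota$ of $\overline{E_\phi}$, so that $\iota(E_\phi)$ is algebraically independent of $y(\cF)$ over $x(\cF)$. Let $\iota'$ agree with $\iota$ on $\cL_\phi$ and send $\xi$ to new indeterminates. Put $x'=\iota'|_\cF$.

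The specialization $\iota'(\xi)\mapsto\iota(\xi)$ shows that $\ker(x'\otimes y)\subset\ker(x\otimes y)$. By minimality the two ideals are equal. So there is also a relation \eqref{rel} with coefficients $\alpha_i'$ algebraic over $x'(\cF)$. By independence, the $y(u_i)$ remain linearly independent over the algebraic closure of $\iota(E_\phi)\iota'(E_\phi)$. Hence $\alpha_i=\alpha_i'$.

Thus $\alpha_i$ is algebraic over both $\iota(E_\phi)$ and $\iota'(E_\phi)$, and therefore over $\iota(\cL_\phi)$. This holds for every extension of $x$ to $\overline\cF$. So the minimal polynomial of $\alpha_i$ over $x(\cF)$, pulled back to $\cF$, has all its roots algebraic over $\cL_\phi$. Its coefficients then lie in $\cL_\phi$. As $\phi$ is arbitrary, they lie in $\cF_0$.

The $\alpha_i$ are therefore algebraic over $x(\cF_0)=y(\cF_0)$. Since $\cF_0$ is algebraically closed in $\cF$, the fields $\cF$ and $\overline{\cF_0}$ are linearly disjoint over $\cF_0$. So \eqref{rel} shows that $u$ is an $\cF_0$-linear combination of $u_1,\dots,u_r$.
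\end{proof}

\subsection{Growth of the coefficients.}\label{sec33}

An element of $\cF_0$ is a quotient of two functions with proportional expansions. It could still have many poles, each extremely close to a zero. The next lemma rules this out.

\begin{lem}\label{quot}
Let $c\in\cF_0$ and $\phi\in\R$. In $S_\phi$ we have $c=\tilde a/\tilde b$, where $\tilde a$ and $\tilde b$ are approximants of elements $a$ and $b\ne0$ of $\cQ_\phi$.
\end{lem}

\begin{proof}
We drop the index $\phi$. The ring $\cL[\xi^{\pm1}]$ has no nonzero proper differential ideal. Indeed, take an element of such an ideal with the fewest terms, and normalize one term to be $1$. Its derivative has fewer terms, so it vanishes. By Lemma \ref{noexp}, the element is $1$.

The field $\cF_0$ is finitely generated over $K_0$. So $c$ belongs to a subalgebra $K_0[c_1,\dots,c_s]$ of $\cF_0$ which is stable under the derivation: take generators of $\cF_0$, including $c$, and invert a common denominator of their derivatives. Write $Qc_i=P_i$, with $Q\ne0$ and $Q,P_i\in\cO_0\{f\}$. By the first paragraph, $\Xi(Q),\dots,\Xi(Q^{(\mu)})$ generate the unit ideal for some $\mu$.

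Take $N$ so large that $K_0[f,\dots,f^{(N)}]$ has fraction field $\cF$ and contains $Q^{(j)}$ and $P_i^{(j)}$ for $j\le\mu$. Let $\cR$ be its integral closure and $\cR'=\cR[c_1,\dots,c_s]$. Since $\cL[\xi^{\pm1}]$ is integrally closed, it contains $\Xi(\cR')$.

Consider a geometric point of $\operatorname{Spec}\cR'$ at which $Q,\dots,Q^{(\mu)}$ do not all vanish. Let $Q^{(j)}$ be the first which does not. Leibniz's rule gives $c_i=P_i^{(j)}/Q^{(j)}$ at this point. So the birational morphism $\operatorname{Spec}\cR'\to\operatorname{Spec}\cR$ is injective on the open set of these points. By Zariski's main theorem, it is an open immersion there.

This open set contains $\Xi^{-1}(\mathfrak n)$ for every maximal ideal $\mathfrak n$ of $\cL[\xi^{\pm1}]$. So $c$ lies in the local ring of $\cR$ at each of these primes. Consequently, the images of the $q\in\cR$ such that $qc\in\cR$ generate the unit ideal of $\cL[\xi^{\pm1}]$. Clearing denominators, we find
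\begin{equation}\label{unit}
\sum_iA_i\,\Xi(q_i)=b,\qquad\sum_iA_i\,\Xi(q_ic)=a,
\end{equation}
with $q_i,q_ic\in\cR$, $A_i\in\cQ[\xi^{\pm1}]$, $a,b\in\cQ$ and $b\ne0$. After multiplication by a nonzero element of $\cO_0$, the $q_i$ and $q_ic$ are integral over $\cO_0\{f\}$. They are then holomorphic and of exponential type.

Choose $Q_0\ne0$ in $\cO_0\{f\}$ whose products with all of them lie in $\cO_0\{f\}$. By \eqref{unit},
$$Q_0\Big(\sum A_iq_i-b\Big)=Q_0\Big(\sum A_iq_ic-a\Big)=0\quad\text{in }\widehat\cA_\phi .$$
By \eqref{max}, $v_{Q_0}\ge-C|w|$ for every $\cU$. Hence $\tau(g)\le\tau(Q_0g)+C$ for all $g\in\cA_\phi$, and $Q_0$ is not a zero divisor in $\widehat\cA_\phi$. We may therefore cancel it. It remains to choose functions $\tilde A_i$ close enough to the $A_i$, and to put $\tilde b=\sum\tilde A_iq_i$ and $\tilde a=c\,\tilde b$.
\end{proof}

\begin{propo}\label{small}
We have $\cF_0\subset K$. Suppose moreover that $K_0=\C(t)$, that $f$ is entire, and that the coefficients of $\Xi_\phi(f)$ are Gevrey for a dense set of $\phi$. Then $\cF_0=\C(t)$.
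\end{propo}

\begin{proof}
Let $c\in\cF_0$, and write $c=\tilde a/\tilde b$ as in Lemma \ref{quot}. By Lemma \ref{watson}, $r^{-1}\log|\tilde b(rw)|$ tends to $0$ in $L^1_{\rm loc}$ as $r\to\infty$. Its Laplacian therefore tends to $0$ as a measure. Finitely many sectors cover a neighbourhood of $t=\infty$. So in the annulus $r\le|k|\le2r$, the function $c$ has $o(r)$ poles, and the mean of $\log^+|c|$ is $o(r)$.

Let $t_n$ be the poles of $c$. The product $p(t)=\prod(1-(t/t_n)^{\rho+1})$ belongs to $\cO$. The function $pc$ is holomorphic, and it belongs to $\cO$ by the mean value inequality. Thus $c\in K$.

Under the further assumptions, we may choose the sectors so that $\tilde a$ and $\tilde b$ have asymptotic expansions, the second being nonzero. Then $c$ has polynomial growth at infinity. It is meromorphic in $\C$, hence rational.
\end{proof}

We can now conclude.

\begin{theo}[Dichotomy theorem]\label{main}
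Let $f$ be a polynomial over $\cO$ in the entries of connection matrices of \eqref{sys}, single-valued for large $|t|$. Then either $f$ is differentially transcendental over $K$, or $f$ satisfies a linear differential equation over $K$.
\end{theo}

\begin{proof}
By Corollary \ref{conn}, $f$ is expandable. If it is differentially algebraic over $K$, Proposition \ref{lin} gives a linear equation over $\cF_0$, and $\cF_0=K$ by Proposition \ref{small}.
\end{proof}

\begin{rem}
The linear alternative includes non-elementary functions. The transport matrix of $y''=(t+c/z^2)y$ from $1$ to $2$ consists of cross products of Bessel functions of $\sqrt t$.

Polynomials cannot be replaced by rational functions. The function $\tan t$ is a quotient of entries of a transport matrix with $\rho=1$. It is differentially algebraic, but has too many poles to satisfy a linear equation over $K$.
\end{rem}

\section{Applications.}

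We give two cases in which the conclusion holds over $\C(t)$. In \S\ref{sec41} we treat generic linear pencils of any rank, and in \S\ref{sec42} Hill's equation.

\subsection{Linear pencils.}\label{sec41}

Consider $A=t\Phi(z)+A_0(z)$, and let $X_0\subset\overline X$ be the set where $\Phi\,dz$ and $A_0\,dz$ are holomorphic. The \emph{turning points} are the zeros in $X_0$ of the discriminant of $\Phi\,dz$. We call the pencil \emph{generic} if these zeros are simple, and if each form $(\lambda_i-\lambda_j)dz$ with $i\ne j$ has a pole at every point above $\overline X\setminus X_0$. Here the $\lambda_i$ are the eigenvalues of $\Phi$.

\begin{theo}\label{pencil}
For a generic pencil, let $f$ be a polynomial over $\C[t]$ in the entries of transport matrices along paths in $X_0$ whose ends are not turning points. Then either $f$ is differentially transcendental over $\C(t)$, or $f$ satisfies a linear differential equation over $\C(t)$.
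\end{theo}

\begin{proof}
The function $f$ is entire and expandable. By Proposition \ref{gev} of the appendix, its coefficients are Gevrey outside countably many directions. We apply Propositions \ref{lin} and \ref{small} with $K_0=\C(t)$.
\end{proof}

\subsection{Which Hill discriminants are differentially algebraic?}\label{sec42}

Let $u$ be holomorphic near $\R$, of period $1$. The discriminant $\Delta(t)$ is the trace of the transport matrix from $0$ to $1$ of
$$\frac{d^2y}{dx^2}=(t+u(x))\,y .$$

\begin{theo}\label{hill}
Assume that $u$ and $du/dx$ are algebraically dependent over $\C$. Then $\Delta$ is differentially algebraic over $\C(t)$ if and only if
\begin{equation}\label{fg}
\frac{(d\Delta/dt)^2}{\Delta^2-4}\in\C(t).
\end{equation}
If $u$ is real, this holds if and only if the spectrum has finitely many gaps.
\end{theo}

\begin{proof}
Condition \eqref{fg} is an algebraic differential equation. For real $u$, all the zeros of $\Delta^2-4$ and of $d\Delta/dt$ are real. A collapsed gap gives a double zero of the first and a simple zero of the second. An open gap gives two simple zeros of the first, with a zero of the second between them. The only other zero is the end of the spectrum \cite{MW}. So the quotient in \eqref{fg}, which has order at most $1/2$, is rational exactly when finitely many gaps are open.

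It remains to prove that \eqref{fg} is necessary. We may suppose that $u$ is not constant. With $z=u(x)$ as variable, the equation has the form \eqref{sys} with $\rho=1/2$. We take $k=\sqrt t$ as parameter. The unknowns $ky\pm dy/dx$ give a system \eqref{red}, and $\Delta$ is the trace of one of its transport matrices.

(1) \emph{The expansion in the real direction.} The transformation operators \cite[Chapter 1]{Ma} give
$$\Delta=e^k+e^{-k}+\int_{-1}^1w(\zeta)e^{k\zeta}d\zeta .$$
Their kernel solves a Goursat problem with analytic data, so $w$ is holomorphic near $[-1,1]$. The Borel transform of $\Delta$ is thus holomorphic outside $[-1,1]$, and continues across $(-1,1)$. At $\pm1$ it has a simple pole plus a logarithm with holomorphic coefficient.

We apply the construction of Proposition \ref{exp}. It shows that $\pm1$ belong to the support of every $\Xi_\phi(\Delta)$, with Gevrey coefficients. For $\phi=0$, any other exponent would lie outside $[-1,1]$, but in $[-1,1]-e^{-\ii\psi}\R_+$ for all small $\psi>0$. There is no such point. Hence
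$$\Xi_0(\Delta)=g_+e^k+g_-e^{-k}.$$
The same argument applies to $\Delta^2-2$, which is the discriminant for the period $2$. Its expansion has no constant term, so $g_+g_-=1$. With $E=g_+e^k$, we obtain
$$\Xi_0(\Delta)=E+E^{-1},\qquad\Xi_0(c)=(E'/E)^2,\qquad\text{where }c=\frac{\Delta'^2}{\Delta^2-4}.$$

(2) \emph{The function $c$ belongs to $\cF_0$.} Suppose that $\Delta$ is differentially algebraic, and use the third section with $f=\Delta$ and $K_0=\C(k)$. By Proposition \ref{lin}, $\Delta$ is annihilated by a linear operator over $\cF_0$, of some order $n$. Separating the exponents, we see that $E$ and $E^{-1}$ are both solutions of its image under $\Xi_0$. By a theorem of Harris and Sibuya \cite{HS}, $E'/E$ is then algebraic over $\Xi_0(\cF_0)$.

Here is a proof of this last point. Each derivative of a solution $y$ is a linear form in $y,\dots,y^{(n-1)}$. For a pair of solutions, the conditions $(y\tilde y)^{(j)}=0$, $j\ge1$, thus define a closed subvariety of $\mathbb P^{n-1}\times\mathbb P^{n-1}$ over $\cF_0$. At any of its points, the series $\sum y^{(j)}s^j/j!$ and $\sum\tilde y^{(j)}s^j/j!$ are nonzero and have constant product. So their constant terms do not vanish. The variety is therefore affine as well as projective, hence finite, and $E'/E$ is algebraic.

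It follows that $c$ is algebraic over $\cF_0$. Since $c\in\cF$, we get $c\in\cF_0$.

(3) \emph{Conclusion.} Differentiating the definition of $c$ gives $2\Delta''=(c'/c)\Delta'+2c\Delta$, an equation of order two over $\cF_0$. Each term of $\Xi_\phi(\Delta)$ is a solution, so there are at most two terms. These are the Gevrey terms with exponents $\pm1$. By Proposition \ref{small}, $c\in\C(k)$. As $c$ is even, \eqref{fg} follows.
\end{proof}

\begin{coro}
The discriminant of a nonconstant real trigonometric polynomial is differentially transcendental over $\C(t)$. For the Lam\'e potential $n(n+1)\kappa^2\operatorname{sn}^2(x,\kappa)$, with $n\in\R$ and $0<\kappa<1$, the discriminant is differentially algebraic if and only if $n\in\Z$.
\end{coro}

\begin{proof}
A real finite-gap potential satisfies a stationary Korteweg--de Vries equation \cite{Fl}. This equates some power $u^N$ with a differential polynomial in $u$ of degree less than $N$ with constant coefficients. For a nonconstant trigonometric polynomial, the highest frequency of $u^N$ cannot cancel. The Lam\'e potential has finitely many gaps exactly when $n$ is an integer \cite[Chapter VII]{MW}.
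\end{proof}

\appendix
\section{}

We keep the notation of \S\ref{sec41}, so that $k=t$. The proof below follows the pattern of the spectral networks of Gaiotto, Moore and Neitzke \cite{GMN}. The finiteness it needs comes from Proposition \ref{flow}.

\begin{propo}\label{gev}
Consider a generic pencil, and a path $\gamma$ in $X_0$ whose ends are not turning points. For $\phi$ outside a countable set, the coefficients of $\Xi_\phi(M_\gamma)$ are Gevrey.
\end{propo}

We rotate so that $\phi=0$. Let $\cG$ be the field of Gevrey series of order one in $1/k$. The truncated Laplace transform of such a series is $c$-pure for some $c>0$, and this embeds $\cG$ in $\LL$. By Lemma \ref{watson}, a pure element whose image lies in $\cG$ is Gevrey.

We use the splitting lemma in its Gevrey form. Near any $p\in X_0$, there is a formal change of unknown, uniformly Gevrey of order one in $1/k$, which makes the system block diagonal, with one block for each eigenvalue of $\Phi\,dz$ at $p$. See \cite{Wa} for the splitting, and \cite{CRSS} for the Gevrey estimates on the Riccati equation which defines it.

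In particular, away from the turning points there is a formal fundamental solution
$$\Psi=\hat H(z,k)\exp\Big(k\int^z\Lambda\,dz\Big),\qquad\hat H(z,\cdot)\in\mathrm{GL}_m(\cG).$$
For a path $\beta$ from $z$ to $z'$, continue $\Psi$ along $\beta$ and put
$$N_\beta=\Psi(z')^{-1}\,\Xi_0(M_\beta)\,\Psi(z).$$
These matrices are multiplicative, and invariant under homotopies avoiding the turning points. Their exponents depend on the origin $x$ of the integral in $\Psi$, and we speak of exponents \emph{seen from} $x$. In position $(i,j)$, they vary like $\int^x(\lambda_i-\lambda_j)dz$.

\begin{lem}\label{loc}
Let $p\in X_0$. There is $c>0$ such that, for short paths $\beta$ near $p$, the matrix $N_\beta-I$ has no exponent of modulus less than $c$, seen from $p$. If $p$ is a turning point, the $2\times2$ block of the two colliding eigenvalues is excepted.
\end{lem}

\begin{proof}
Let $H$ be a truncated Laplace transform of the splitting matrix. For some $c'>0$, the entries of $H^{\pm1}$ are $c'$-pure, and $H$ splits the system up to $O(e^{-c'|k|})$. Outside the excepted block, $H(z')^{-1}M_\beta H(z)$ therefore agrees with a diagonal matrix up to $O(e^{-c'|k|/2})$. The diagonal entries are $\exp(k\int_\beta\lambda_idz)$ times $c'$-pure functions representing the formal factors.

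Replace $M_\beta$ by a long partial sum of its expansion, and take the difference of the two sides. By Lemma \ref{watson}, each coefficient has $\tau\le-c'$ or $v\equiv0$. As in \eqref{max}, the second case is impossible for an exponent near $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gev}]
Fix a compact subset of $X_0$ and a large $R$. We disregard terms whose exponent, seen from the point under consideration, has real part less than $-R$.

(1) \emph{The graph.} Let $\beta$ be a short path near a point $z$. By Proposition \ref{exp}, the exponents of $N_\beta$ are close to the negative real axis. They are also close to actions of critical paths with both ends over $z$ and bounded $G_\eta$. Locally on $X_0$, these actions are the values of finitely many functions
\begin{equation}\label{fun}
\text{constant}+\int^z(\lambda_i-\lambda_j)\,dz ,
\end{equation}
which are convergent Puiseux series at the turning points. As $R$ varies, countably many such functions occur. We exclude countably many directions, so that none of them is a nonzero real constant, or takes a nonzero real value at a turning point or at an end of $\gamma$.

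In our compact set, the points where a nonconstant function \eqref{fun} is real lie on a finite graph. We count among its vertices the finitely many points removed in \S\ref{sec11}, which include the turning points. Off the graph, and near the ends of $\gamma$, Lemma \ref{loc} gives $N_\beta=I$ for short $\beta$.

Crossing an edge $e$ therefore gives a matrix $N_e$, constant along the edge. Let the crossing path shrink to a point $z$ of $e$. We see that the exponents of $N_e-I$, seen from $z$, are negative values of functions \eqref{fun}. We call their absolute values the \emph{masses} of the terms.

A diagonal term would have constant mass along the edge, and we have excluded this. A term in position $(i,j)$ can only be carried by a curve along which $(\lambda_i-\lambda_j)dz$ is real. Its mass varies monotonically along that curve, at the rate $|\lambda_i-\lambda_j||dz|$.

Call a term \emph{bad} if its coefficient is not in $\cG$. Up to terms which recede as $R\to\infty$, the matrix $\Xi_0(M_\gamma)$ is a product of matrices $\Psi^{\pm1}$ and $N_e^{\pm1}$. So it suffices to show that no edge carries a bad term.

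(2) \emph{Turning points.} By our choice of direction, the masses on an edge ending at a turning point $p$ tend to $0$ there. By Lemma \ref{loc}, the terms lie in the excepted block, with indices $1,2$ say. They are carried by the three arcs on which $\int_p^z(\lambda_1-\lambda_2)dz$ is real, alternately above and below the diagonal. Since the actual solutions are single-valued near $p$, the product
$$\begin{pmatrix}1&a_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a_2&1\end{pmatrix}\begin{pmatrix}1&a_3\\0&1\end{pmatrix}
=\begin{pmatrix}1+a_1a_2&a_1+a_3+a_1a_2a_3\\a_2&1+a_2a_3\end{pmatrix}$$
compensates the monodromy of $\Psi$. In this block, the latter is antidiagonal with entries in $\cG$. Thus $a_2\in\cG$ and $a_1=a_3=-1/a_2$. So no bad term reaches a turning point.

(3) \emph{Other vertices.} At any other vertex, the masses are positive by Lemma \ref{loc}, and the product of the $N_e^{\pm1}$ around the vertex is $I$. Suppose that bad terms occur there. Let $\mu$ be their least mass, attained in position $(i,j)$.

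In the product, all nonlinear contributions of mass $\mu$ have coefficients in $\cG$. Only two half-edges can carry a term in position $(i,j)$, namely the two halves of the curve on which $(\lambda_i-\lambda_j)dz$ is real. So both carry a bad term of mass $\mu$. Along one of them, the mass decreases as we leave the vertex.

(4) \emph{Descent.} Start from a bad term, and follow it in the direction of decreasing mass, applying (3) at each vertex. The length travelled, for the metric $\min_{i\ne j}|\lambda_i-\lambda_j||dz|$, is at most the initial mass. As the pencil is generic, the poles are at infinite distance. So we stay in a compact set, which we may include from the start.

The mass cannot vanish away from the turning points, by Lemma \ref{loc}. It takes finitely many values at the vertices. The process must therefore end at a turning point, and this contradicts (2).
\end{proof}

\end{document}
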